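\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sht}{\mathrm{Sht}^{\mathrm{loc}}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rH}{\mathrm{H}}
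\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The geometric Jacquet--Langlands transfer as an integral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G35, 11G18; Secondary 14D24}
\keywords{Jacquet--Langlands transfer, Shimura varieties, exotic Hecke correspondences, geometric Satake equivalence}

\begin{abstract}
We give a short proof of J.~Yu's theorem on the geometric Jacquet--Langlands transfer in higher weights. Starting from the same Hecke correspondences between mod $p$ fibres of Shimura varieties, we write the transfer as an integral operator whose kernel is read off from the geometric Satake equivalence. Compatibility with composition becomes a Fubini formula.
\end{abstract}

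\maketitle
\tableofcontents

\section{Introduction}

When two inner forms of a reductive group over $\Q$ agree at every finite place, one expects their spaces of automorphic forms to share many Hecke modules. The trace formula can detect this Jacquet--Langlands correspondence, but it does not supply maps between the two spaces. Ribet \cite{Rib}, Serre \cite{Ser} and Helm \cite{Hel}, among others, found such maps in the geometry of Shimura varieties modulo $p$.

Xiao and Zhu \cite{XZ} gave a general construction for constant coefficients, which Zhu \cite{Zhu18} recast in terms of categorical traces. Yu \cite{Yu} extended it to automorphic local systems, and van den Hove \cite{vdH} adapted it to splitting models. These proofs build a category of cohomological correspondences on stacks of local shtukas and then pull it back to the Shimura varieties. More recent work uses Igusa stacks, together with the categorical local Langlands correspondence \cite{YZ} or the spectral action of Fargues and Scholze \cite{vHS}. That approach reaches deeper level at $p$ and rests on much larger foundations.

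Here we prove Yu's theorem directly from the geometric Satake equivalence and proper base change. For the assertion about Shimura sets we also use the Lefschetz formula for Frobenius.

\subsection{Main theorem}
\subsubsection{Statement of the Main Theorem}
Consider finitely many Shimura data $(G_i,X_i)$ of Hodge type, related by inner twists, with compatible identifications of the groups $G_{i,\Af}$. We also allow Shimura sets, for which $X_i$ is a point. Write $G(\Af)$ for the common group of finite adelic points. Fix a prime $p>2$ and a sufficiently small level $K=K_pK^p$ with $K_p=G(\mathbb{Z}_p)$, where $G$ is reductive over $\mathbb{Z}_p$. After choosing $\mathbb{C}\simeq\bar{\Q}_p$, we obtain minuscule Hodge cocharacters $\mu_i$ of $G$. Let $\Sh_{\mu_i}$ be the perfection of the fibre over $k=\bar{\mathbb{F}}_p$ of the integral canonical model \cite{Kis}. Its dimension is $d_i=\langle2\rho,\mu_i\rangle$.

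Let $\ell\ne p$. Let $\Lambda$ be $\Q_\ell$, or a finite extension of it, with a fixed half Tate twist, that is, a square root $p^{1/2}\in\Lambda$. A representation $\xi$ of $G_{\Q_\ell}$ over $\Lambda$ gives a local system $\cL_{i,\xi}$ on each $\Sh_{\mu_i}$. The prime-to-$p$ Hecke algebra $\mathcal{H}^p$ acts on
\[
H_i:=\rH_c^*\big(\Sh_{\mu_i},\cL_{i,\xi}[d_i](d_i/2)\big).
\]

Let $\hat G$ be the pinned dual group over $\Lambda$, with its action of the arithmetic Frobenius $\sigma$. A representation $V$ of $\hat G$ defines a vector bundle $\widetilde V$ on $[\hat G\sigma/\hat G]$. Let $V_i$ be the irreducible representation of highest weight $\mu_i$. Put $\cJ=\Lambda[\hat G\sigma]^{\hat G}$, and let
\[
\Sat:\cJ\xrightarrow{\ \sim\ }C_c(K_p\backslash G(\Q_p)/K_p,\Lambda)
\]
be the classical Satake isomorphism.

\begin{theorem}[{\cite[Theorem 1.1]{Yu}}]\label{main}
Suppose that the $\Sh_{\mu_i}$ are linked by Hecke correspondences as in Hypothesis \ref{hyp}.
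\begin{itemize}
\item[(1)] There are linear maps
\[
\Spc:\Hom_{\mathrm{Coh}^{\hat G}(\hat G\sigma)}(\widetilde{V_i},\widetilde{V_j})\longrightarrow \Hom_{\mathcal{H}^p\otimes\cJ}(H_i,H_j)
\]
which preserve identities and composition. Here $\cJ$ acts on $H_i$ through $\cJ\to\End(\widetilde{V_i})$ and $\Spc$.
\item[(2)] If $\Sh_{\mu_i}$ is a Shimura set, each $\chi\in\cJ$ acts on $H_i$ as the Hecke operator $\Sat(\chi)$.
\end{itemize}
\end{theorem}

The hypothesis needs a comment. The ``mild assumption'' of \cite{Yu} is that the $\mu_i$ agree on the centre of $\hat G^\sigma$. Its role there is to supply the correspondences \cite[(6.3)]{Yu}. Their existence is asserted in that paper without proof, and their compatibility with Hecke operators and with composition is used tacitly. The existence statement is \cite[Hypothesis 7.3.2]{XZ}. It is proved in \cite[\S7.3]{XZ} in several cases, and a general proof has been announced by Xiao and Zhu; see \cite[\S1]{vHS}. We take the same geometric input as \cite{Yu} and state it explicitly. We do not prove it.

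\subsubsection{Strategy of Proof}
A point of $\Sh_{\mu_j}$ carries an isocrystal with a lattice $E$. Any lattice $D$ of type $\mu_i$ in this isocrystal determines a point of $\Sh_{\mu_i}$. A class $c\in H_i$ therefore has a value $c(D)$, which is a cohomology class on the space of lattices. We represent a morphism $\widetilde{V_i}\to\widetilde{V_j}$ by a map of representations $a:V_i\to\sigma W\otimes V_j\otimes W^*$. Geometric Satake turns $a$ into a kernel $a(D,E)$, and turns the evaluation $W^*\otimes W\to\one$ into an integration map. The transfer is
\begin{equation}\label{formula}
c\longmapsto\int_D a(D,E)\,c(D).
\end{equation}
Two such operators are composed by means of a Fubini formula, Lemma \ref{fubini}.

Every sheaf in \eqref{formula} lives on a finite dimensional space proper over $\Sh_{\mu_j}$, and only ordinary pullback and proper pushforward occur. So we need no sheaves on the stack of local shtukas, no restricted shtukas or partial Frobenius maps between them, and no smoothness theorem for the map from $\Sh_{\mu_j}$ to restricted shtukas. The local system is a tensor factor pulled back from the base. This removes the integral Satake equivalence and the descent modulo $\ell^n$ used in \cite{Yu}.

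Several ideas come from earlier work. Formula \eqref{formula} condenses the sequence ``creation, partial Frobenius, annihilation'' of V.~Lafforgue \cite{Laf} and Xiao--Zhu \cite[\S6]{XZ}. The presentation of morphisms by the Peter--Weyl theorem is that of \cite{XZ}; see also \cite{LZ}. The reduction of (2) to local terms of Frobenius is also due to \cite{XZ}. That a cohomological correspondence can be pulled back along a Cartesian square without smoothness is standard \cite[\S1.1]{Var}. What we add is the description by a single kernel, and the direct proof of functoriality which it allows. For the analogue of (2) in positive dimension, which is not part of Yu's theorem, see \cite{Wu}.

\subsection{Plan of the paper}
Section 2 states the results we quote. Section 3 defines integration over lattices and proves the Fubini formula. Section 4 studies the operators \eqref{formula} for an arbitrary family of isocrystals. Section 5 applies them to Shimura varieties.

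\subsection{Notations}
A \emph{space} is a separated perfect algebraic space, perfectly of finite presentation over $k$, and \emph{proper} means perfectly proper \cite[Appendix A]{Zhu17}. Complexes lie in $D^b_c(-,\Lambda)$ and functors are derived. We reorder tensor factors by the usual symmetry of this category. Traces on complexes are alternating traces. Since we work over $k$, we trivialize Tate twists once and for all.

For $V\in\Rep(\hat G)$, let $\sigma V$ be the same vector space with $h\in\hat G$ acting as $\sigma^{-1}(h)$. We write $\ev_W:W^*\otimes W\to\one$ and $\coev_W:\one\to W\otimes W^*$ for the duality maps, and we identify $(W\otimes U)^*$ with $U^*\otimes W^*$. We write the points of $\hat G\sigma$ as $\sigma t^{-1}$ with $t\in\hat G$. In this coordinate, conjugation by $h$ is
\begin{equation}\label{conj}
t\longmapsto h\,t\,\sigma^{-1}(h)^{-1}.
\end{equation}

\section{The Geometric Satake Equivalence in Mixed Characteristic}

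\subsection{The Satake category}
Let $LG$ and $L^+G$ be the Witt vector loop groups of $G$ over $k$. The affine Grassmannian $\Gr=LG/L^+G$ is an increasing union of perfections of projective schemes \cite{BS}. Let $o$ be its base point. The Witt vector Frobenius induces $k$-automorphisms $F$ of $LG$ and of $\Gr$, and $\Gr^F=G(\Q_p)/K_p$. Fix a maximal torus and a Borel subgroup containing it over $\mathbb{Z}_p$. Let $N$ be the unipotent radical, and let $N_\lambda\subset\Gr$ be the $LN$-orbit of $p^\lambda$.

The following is the geometric Satake equivalence of \cite[\S2]{Zhu17}. For the action of Frobenius see \cite[\S5.5]{Zhu16} and \cite[\S3.5]{XZ}.

\begin{theorem}\label{satake}
There is a monoidal equivalence $V\mapsto S_V$ from $\Rep(\hat G)$ to the category of $L^+G$-equivariant perverse sheaves on $\Gr$ under convolution. It comes with an identification $\rH^*(\Gr,S_V)=V$, monoidal for the K\"unneth isomorphisms, and has the following properties.
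\begin{itemize}
\item[(1)] If $V$ is irreducible of minuscule highest weight $\mu$, then $S_V$ is $\Lambda[\langle2\rho,\mu\rangle]$ on the closed orbit $\Gr_\mu=L^+G\cdot p^\mu$.
\item[(2)] The cohomology $\rH_c^*(N_\lambda,S_V)$ lies in degree $\langle2\rho,\lambda\rangle$ and is canonically the weight space $V(\lambda)$.
\item[(3)] There is a natural monoidal isomorphism $\psi_V:F^*S_{\sigma V}\to S_V$ such that
\[
\psi_V\circ F^*:\ V=\rH^*(\Gr,S_{\sigma V})\longrightarrow\rH^*(\Gr,S_V)=V
\]
is multiplication by $(-p^{1/2})^n$ in degree $n$.
\end{itemize}
\end{theorem}

The references use $\bar\Q_\ell$-coefficients. The statement descends to $\Lambda$, because the simple objects, convolution and the weight functors are defined over $\Q_\ell$, and the commutativity constraint is determined by its effect on cohomology. Part (3) says that $F^*$ acts on $\hat G$ by a pinned automorphism once its action in degree $n$ is divided by the $n$-th power of a square root of $p$. Either root can be used, and $-p^{1/2}$ gives the right sign in Lemma \ref{classical}.

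\begin{remark}\label{central}
Let $\mu$ be central, let $V$ be the corresponding character of $\hat G$, and put $z=p^\mu$. Then $S_V$ is the skyscraper sheaf at $z$, so $S_V\star S_W$ and $S_W\star S_V$ are both the translate $z_*S_W$. Both K\"unneth isomorphisms reduce to $\rH^*(\Gr,z_*S_W)=\rH^*(\Gr,S_W)$. Hence this identification of the two convolutions corresponds to the flip $V\otimes W\to W\otimes V$.
\end{remark}

\subsection{Traces of Frobenius}
Recall that $\Sat(\chi)$ is the function whose Satake transform is $s\mapsto\chi(s\sigma)$, for $s$ in the dual torus $\hat T$ \cite[\S\S6--7]{Bor}. A morphism $\tau:W\to\sigma W$ in $\Rep(\hat G)$ defines an element
\[
\chi_\tau\in\cJ,\qquad \chi_\tau(\sigma t^{-1})=\tr(t\tau\mid W).
\]
It also defines a map $\psi_W\circ\tau:F^*S_W\to S_W$. For $g\in G(\Q_p)$, let $f_\tau(g)$ be the trace of this map on the stalk at $g\cdot o$.

\begin{lemma}\label{classical}
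We have $\Sat(\chi_\tau)(g)=f_\tau(g^{-1})$.
\end{lemma}

\begin{proof}
If $\sigma\lambda=\lambda$, the Grothendieck trace formula and Theorem \ref{satake}(2),(3) give
\[
p^{-\langle\rho,\lambda\rangle}\sum_{y\in N_\lambda(\Fp)}f_\tau(y)=\tr(\tau\mid W(\lambda)).
\]
The left side is the coefficient of $\lambda$ in the Satake transform of $f_\tau$. Replacing $g$ by $g^{-1}$ replaces $\lambda$ by $-\lambda$ in a Satake transform. Finally, $\chi_\tau(s\sigma)=\sum_{\sigma\lambda=\lambda}\tr(\tau\mid W(\lambda))\lambda(s)^{-1}$.
\end{proof}

We also need the local terms of Frobenius. Let $Z$ be the perfection of a projective $k$-scheme defined over $\Fp$. Write $F$ for its Frobenius, $\Delta$ for its diagonal, $\omega_Z$ for its dualizing complex and $\mathbb{D}$ for Verdier duality. For a complex $A$ on $Z$, the isomorphism $A\boxtimes\mathbb{D}A=\mathcal{H}om(p_2^*A,p_1^!A)$ gives
\begin{equation}\label{adj}
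\Hom(\Delta_*\Lambda,A\boxtimes\mathbb{D}A)=\Hom\big(p_{1!}(\Delta_*\Lambda\otimes p_2^*A),A\big)=\End(A).
\end{equation}
Let $u_A:\Delta_*\Lambda\to A\boxtimes\mathbb{D}A$ correspond to the identity.

\begin{theorem}[{\cite[\S\S2.1--2.2]{Var}}]\label{localterm}
For any $\phi:F^*A\to A$, the composite
\[
\bigoplus_{y\in Z(\Fp)}\Lambda_y=(F,\id)^*\Delta_*\Lambda\xrightarrow{(F,\id)^*u_A}F^*A\otimes\mathbb{D}A\xrightarrow{\phi\otimes1}A\otimes\mathbb{D}A\longrightarrow\omega_Z
\]
has $y$-component $\tr(\phi\mid A_y)\in\Lambda=\Hom(\Lambda_y,\omega_Z)$.
\end{theorem}

The $y$-component is the Lefschetz--Verdier local term of $\phi$, as defined in \cite[\S1.2]{Var}. The theorem is the equality of true and naive local terms for the Frobenius correspondence.

\section{Local Hecke Stacks and Local Shtukas}

\subsection{Sheaves attached to pairs of lattices}
Let $T$ be a space and $\cV$ an $LG$-torsor on $T$. A \emph{lattice} in $\cV$ is a reduction to $L^+G$, that is, a section of $\Gr(\cV):=\cV/L^+G$. We always assume that a lattice exists. Then $\Gr(\cV)$ is an increasing union of closed subspaces proper over $T$, which we call \emph{bounded}.

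Two lattices $E,E'$ define a map from $T$ to the local Hecke stack $[L^+G\backslash\Gr]$. Locally $E=g\cdot o$ and $E'=g'\cdot o$, and the map is given by $g^{-1}g'$. Let
\[
S_V(E,E')\in D_c^b(T,\Lambda)
\]
be the pullback of $S_V$. This makes sense because $L^+G$ acts on the support of $S_V$ through a finite dimensional quotient. The construction commutes with pullback in $T$ and with isomorphisms of $\cV$. The complex $S_\one(E,E')$ is the constant sheaf on the closed locus $E=E'$.

If $D$ denotes the universal lattice over $\Gr(\cV)$, we write $\Gamma_D$ for the pushforward to $T$ of complexes with bounded support. By the definition of convolution and proper base change, the monoidal structure of Theorem \ref{satake} gives isomorphisms
\begin{equation}\label{conv}
S_{V\otimes W}(E,E')=\Gamma_D\big(S_V(E,D)\otimes S_W(D,E')\big).
\end{equation}
They are natural in $V$ and $W$, associative and unital.

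\subsection{Restriction and integration}
Given a third lattice $D$ over $T$, we can restrict the right side of \eqref{conv} to the section $D$. This gives a map
\[
r_D:S_{V\otimes W}(E,E')\longrightarrow S_V(E,D)\otimes S_W(D,E'),
\]
natural in $V$ and $W$. By associativity, the complex attached to a longer tensor product is a pushforward from the space of chains of lattices. Inserting several intermediate lattices, in any order, gives the restriction to the resulting chain.

Next put
\[
\cK_W(D,E):=S_{W^*}(E,D)\otimes S_W(D,E).
\]
For a lattice $E$ over $T$ and the universal lattice $D$, this complex has bounded support, and we have a map
\begin{equation}\label{evmap}
\Gamma_D\,\cK_W(D,E)=S_{W^*\otimes W}(E,E)\xrightarrow{\ev_W}S_\one(E,E)=\Lambda.
\end{equation}
By the projection formula it induces, for every complex $\cM$ on $T$, a map
\[
\int_D:\ \rH_c^*\big(\Gr(\cV),\cM\otimes\cK_W(D,E)\big)\longrightarrow\rH_c^*(T,\cM).
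\]
This map is natural in $\cM$. By proper base change it commutes with pullback along proper maps $T'\to T$.

For three lattices $D,E,E'$, applying $r_E$ to both factors of $\cK_{W\otimes U}(D,E')$ gives
\[
r_E:\cK_{W\otimes U}(D,E')\longrightarrow\cK_U(E,E')\otimes\cK_W(D,E).
\]

\begin{lemma}[Fubini formula]\label{fubini}
Let $E'$ be a lattice over $T$ and let $\alpha\in\rH_c^*(\Gr(\cV),\cM\otimes\cK_{W\otimes U}(D,E'))$. Then
\[
\int_D\alpha=\int_E\int_D r_E\,\alpha .
\]
On the right, $\alpha$ is first pulled back to a sufficiently large bounded space of pairs $(D,E)$.
\end{lemma}

\begin{proof}
By \eqref{conv},
\[
\Gamma_D\,\cK_{W\otimes U}(D,E')=\Gamma_{E_1}\Gamma_{E_2}\big(S_{U^*}(E',E_1)\otimes S_{W^*\otimes W}(E_1,E_2)\otimes S_U(E_2,E')\big).
\]
Since $\ev_{W\otimes U}=\ev_U\circ(1\otimes\ev_W\otimes1)$, the left side of the formula is computed by applying $\ev_W$ to the middle factor and then applying $\ev_U$. The first step turns the middle factor into $S_\one(E_1,E_2)$, which is supported on $E_1=E_2$. We may therefore restrict to this diagonal before applying $\ev_W$. Restriction to $E_1=E_2=E$ is $r_E$. After it, $\ev_W$ is $\int_D$ and $\ev_U$ is $\int_E$.
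\end{proof}

\subsection{Local shtukas}
An \emph{isocrystal} on $T$ is a torsor $\cV$ as above with an isomorphism $\varphi:{}^\sigma\cV\to\cV$, where ${}^\sigma\cV$ is the pushout of $\cV$ along $F$. For a lattice $E$, put $\varphi E:=\varphi({}^\sigma E)$. The map to the Hecke stack defined by $(\varphi D,\varphi E)$ is the one defined by $(D,E)$, followed by $F$. So $\psi_W$ gives a natural isomorphism
\begin{equation}\label{frob}
S_{\sigma W}(\varphi D,\varphi E)\simeq S_W(D,E).
\end{equation}
As $\psi$ is monoidal, these isomorphisms carry $r_{\varphi D'}$ to $r_{D'}$ for any lattice $D'$.

For minuscule $\mu$, we say that $E$ has \emph{type $\mu$} if the pair $(\varphi E,E)$ maps to $[L^+G\backslash\Gr_\mu]$. The stack $\Sht_\mu$ of local shtukas classifies an isocrystal with a lattice of type $\mu$. The stack $\Sht_{\mu|\mu'}$ classifies an isocrystal with two lattices, of types $\mu$ and $\mu'$. If $V$ is irreducible of highest weight $\mu$, Theorem \ref{satake}(1) says that
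\begin{equation}\label{minuscule}
S_V(\varphi E,E)\ \text{ is }\ \Lambda[\langle2\rho,\mu\rangle]\ \text{ on the closed locus where $E$ has type $\mu$, extended by zero.}
\end{equation}

\section{Key theorem}

\subsection{Vector bundles on the stack of unramified Langlands parameters}
A morphism $\widetilde V\to\widetilde{V'}$ is a regular function $\hat G\to\Hom_\Lambda(V,V')$ which is equivariant for \eqref{conj}. Sending $w\otimes w^*$ to the function $t\mapsto w^*(tw)$ defines an equivariant map $\sigma W\otimes W^*\to\Lambda[\hat G\sigma]$. Applying it to the two outer factors, we obtain
\[
\Theta:\Hom_{\hat G}(V,\sigma W\otimes V'\otimes W^*)\longrightarrow\Hom(\widetilde V,\widetilde{V'}).
\]
By the Peter--Weyl theorem, these maps give an isomorphism
\begin{equation}\label{pw}
\bigoplus_{W\text{ irreducible}}\Hom_{\hat G}(V,\sigma W\otimes V'\otimes W^*)\xrightarrow{\ \sim\ }\Hom(\widetilde V,\widetilde{V'}).
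\end{equation}
For $a:V\to\sigma W\otimes V'\otimes W^*$ and $b:V'\to\sigma U\otimes V''\otimes U^*$, put
\[
b*a:=(1\otimes b\otimes1)\circ a:\ V\longrightarrow\sigma(W\otimes U)\otimes V''\otimes(W\otimes U)^*.
\]
Matrix coefficients multiply under tensor product, so $\Theta(b*a)=\Theta(b)\circ\Theta(a)$.

\subsection{Key theorem}
Let $(\cV,\varphi)$ be an isocrystal on a space $T$, and let $\cM$ be a complex on $T$. For $a$ as above and two lattices $D,E$, define the \emph{kernel} $a(D,E)$ to be the composite
\begin{align*}
S_V(\varphi D,D)&\xrightarrow{\ a\ }S_{\sigma W\otimes V'\otimes W^*}(\varphi D,D)\\
&\xrightarrow{\ r\ }S_{\sigma W}(\varphi D,\varphi E)\otimes S_{V'}(\varphi E,E)\otimes S_{W^*}(E,D)\\
&\xrightarrow{\ \sim\ }S_{V'}(\varphi E,E)\otimes\cK_W(D,E).
\end{align*}
The second arrow inserts the lattices $\varphi E$ and $E$. The third applies \eqref{frob} and reorders the factors.

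These kernels act on the graded vector spaces
\[
C(T,V):=\varprojlim_{Y}\rH_c^*\big(Y,\cM\otimes S_V(\varphi D,D)\big),
\]
where $Y$ runs over the bounded subspaces of $\Gr(\cV)$ and $D$ is the universal lattice. A proper map $T'\to T$ induces a pullback $C(T,V)\to C(T',V)$. A lattice $D$ over such a $T'$ defines a proper map from $T'$ to some $Y$. Pulling back along it gives the \emph{value} of $c\in C(T,V)$ at $D$,
\[
c(D)\in\rH_c^*\big(T',\cM\otimes S_V(\varphi D,D)\big).
\]
Define $I_a:C(T,V)\to C(T,V')$ by
\begin{equation}\label{op}
(I_ac)(E):=\int_D a(D,E)\,c(D).
\end{equation}
In this formula $E$ is universal over a bounded $Y_1$. The integrand is a class on $Y_1\times_TY_2$, where the range $Y_2$ of $D$ is so large that this product contains the support of $\cK_W(D,E)$ over $Y_1$. The result does not depend on $Y_2$. Since $\int_D$ commutes with proper pullback, the results for different $Y_1$ are compatible, and $I_a$ commutes with proper pullback in $T$.

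\begin{theorem}\label{key}
The operator $I_a$ depends only on $f=\Theta(a)$. Writing it as $I_f$, the map $f\mapsto I_f$ is linear, and
\[
I_{\id}=\id,\qquad I_{f'}\circ I_f=I_{f'\circ f}.
\]
\end{theorem}

\begin{proof}
Decompose $W=\bigoplus W_n$ into irreducibles, and let $a_{mn}:V\to\sigma W_m\otimes V'\otimes W_n^*$ be the components of $a$. The part of the kernel coming from $a_{mn}$ lands in the summand $S_{W_n^*}(E,D)\otimes S_{W_m}(D,E)$ of $\cK_W(D,E)$. For $m\neq n$ its integral is zero, because $\ev_W$ vanishes on $W_n^*\otimes W_m$. The corresponding matrix coefficients vanish too. Thus $I_a=\sum I_{a_{nn}}$ and $\Theta(a)=\sum\Theta(a_{nn})$. Both constructions are linear in $a$ and invariant under isomorphisms of $W$. By \eqref{pw}, $I_a$ is therefore a linear function of $\Theta(a)$.

The identity of $\widetilde V$ is represented by $W=\one$ and $a=\id_V$. Its kernel is restriction to the locus $D=E$, so $(I_ac)(E)=c(E)$.

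For composition, we claim that
\begin{equation}\label{kernels}
\big(b(E,E')\otimes1\big)\circ a(D,E)=(1\otimes r_E)\circ(b*a)(D,E')
\end{equation}
as maps $S_V(\varphi D,D)\to S_{V''}(\varphi E',E')\otimes\cK_U(E,E')\otimes\cK_W(D,E)$. Indeed, each side is obtained by applying $b*a$, restricting to the chain
\[
\varphi D,\quad\varphi E,\quad\varphi E',\quad E',\quad E,\quad D,
\]
applying \eqref{frob} to the first two of the five resulting factors, and reordering. For the left side, this follows from the naturality of restriction with respect to $b$. For the right side, it follows because \eqref{frob} carries $r_{\varphi E}$ to $r_E$.

The map $b(E,E')$ does not involve $D$, so it commutes with $\int_D$. Hence \eqref{kernels} and Lemma \ref{fubini} give
\begin{align*}
(I_bI_ac)(E')&=\int_E\int_D b(E,E')\,a(D,E)\,c(D)\\
&=\int_E\int_D r_E\,(b*a)(D,E')\,c(D)=\int_D(b*a)(D,E')\,c(D)=(I_{b*a}c)(E').\qedhere
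\end{align*}
\end{proof}

\subsection{The case of a central cocharacter}
Let $\mu$ be central, and let $V$ and $z=p^\mu$ be as in Remark \ref{central}. Take $T=\operatorname{Spec}k$, $\cV=LG$ and $\varphi=z^{-1}F$, and let $\cM$ be a vector space. A lattice $y\in\Gr$ has type $\mu$ exactly when $y=z\varphi y=Fy$. So $C(T,V)$ is the space of $\cM$-valued functions on $G(\Q_p)/K_p$.

\begin{proposition}\label{ST}
For $\chi\in\cJ=\End(\widetilde V)$ and $c\in C(T,V)$,
\[
(I_\chi c)(o)=\sum_{h\in G(\Q_p)/K_p}\Sat(\chi)(h)\,c(h).
\]
\end{proposition}

\begin{proof}
By \eqref{pw} for the trivial representation, the functions $\chi_\tau$ span $\cJ$. So let $\chi=\chi_\tau$. Then $\chi=\Theta(a)$, where $a$ is
\[
V\xrightarrow{1\otimes\coev_W}V\otimes W\otimes W^*\xrightarrow{1\otimes\tau\otimes1}V\otimes\sigma W\otimes W^*\xrightarrow{\mathrm{flip}\otimes1}\sigma W\otimes V\otimes W^*.
\]
Put $A(y)=S_W(y,o)$ and $B(y)=S_{W^*}(o,y)$. Both are supported on some $F$-stable bounded $Z\subset\Gr$. Since $Fo=o$, the map $\psi_W\circ\tau$ induces $\phi:F^*A\to A$. Its trace at the point $h\cdot o$ is $f_\tau(h^{-1})$, which is $\Sat(\chi)(h)$ by Lemma \ref{classical}.

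On $Z\times Z$ consider
\[
u:=r_o\circ\coev_W:\ \Delta_*\Lambda=S_\one(y,y')\longrightarrow A(y)\otimes B(y').
\]
The map $R\Gamma(Z,B\otimes A)\to\Lambda$ of \eqref{evmap} is adjoint to a map $\epsilon:B\to\mathbb{D}A$. Under \eqref{adj}, $(1\boxtimes\epsilon)u$ corresponds to the endomorphism
\[
S_W(y,o)\xrightarrow{\coev_W\otimes1}S_{W\otimes W^*\otimes W}(y,o)\xrightarrow{\ r_o\ }S_W(y,o)\otimes S_{W^*\otimes W}(o,o)\xrightarrow{1\otimes\ev_W}S_W(y,o)
\]
of $A$. By naturality of $r_o$, this is induced by $(1\otimes\ev_W)(\coev_W\otimes1)=\id_W$. Therefore $(1\boxtimes\epsilon)u=u_A$.

Now we compute the kernel $a(y,o)$. For any $U$ we have $S_{V\otimes U}(\varphi y,y')=S_U(Fy,y')$. So the first two arrows of $a$, followed by $r_o$, give
\[
S_\one(Fy,y)\xrightarrow{(F,\id)^*u}S_W(Fy,o)\otimes B(y)\xrightarrow{\ \tau\ }S_{\sigma W}(Fy,Fo)\otimes B(y).
\]
By Remark \ref{central}, the flip identifies $S_{\sigma W}(Fy,Fo)$ with $S_{\sigma W}(\varphi y,\varphi o)$ through the automorphism $z^{-1}$ of $\cV$. The isomorphism \eqref{frob} undoes this translation and applies $\psi_W$. Hence
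\[
a(y,o)=(\phi\otimes1)\circ(F,\id)^*u.
\]
By Theorem \ref{localterm}, the coefficient of $c(h)$ in $\int_y a(y,o)\,c(y)$ is the trace of $\phi$ at $h\cdot o$.
\end{proof}

\section{Cohomological correspondences between Shimura varieties}

\subsection{Preliminaries}
The crystalline realization gives a map $\mathrm{loc}_p:\Sh_{\mu_i}\to\Sht_{\mu_i}$, compatible with the action of $G(\Af^p)$ as $K^p$ varies \cite[\S7.2]{XZ}. In other words, $\Sh_{\mu_i}$ carries an isocrystal $\cV_i$ with a lattice $E_i$ of type $\mu_i$. Here is the geometric input discussed in the introduction.

\begin{hypothesis}\label{hyp}
For all $i,j$ and all sufficiently small $K^p$ there is a diagram with Cartesian squares
\[
\begin{tikzcd}
\Sh_{\mu_i}\arrow[d]&\Sh_{\mu_i|\mu_j}\arrow[l,"\overleftarrow{h}"']\arrow[r,"\overrightarrow{h}"]\arrow[d]&\Sh_{\mu_j}\arrow[d]\\
\Sht_{\mu_i}&\Sht_{\mu_i|\mu_j}\arrow[l]\arrow[r]&\Sht_{\mu_j},
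\end{tikzcd}
\]
whose top row for $i=j$ is the usual Hecke correspondence at $p$. The diagrams are compatible with the action of $G(\Af^p)$ and with composition, in the sense of \eqref{rules} below.
\end{hypothesis}

Let $x:T\to\Sh_{\mu_j}$ be a map and $D$ a lattice of type $\mu_i$ in $x^*\cV_j$. By the right square, $(x,D)$ is a $T$-point of $\Sh_{\mu_i|\mu_j}$. Write
\[
x\cdot D:T\longrightarrow\Sh_{\mu_i}
\]
for its image under $\overleftarrow{h}$. The left square identifies the pullback of $(\cV_i,E_i)$ along $x\cdot D$ with $(x^*\cV_j,D)$. The compatibilities in the hypothesis are
\begin{equation}\label{rules}
(xg)\cdot D=(x\cdot D)g,\qquad x\cdot(x^*E_j)=x,\qquad (x\cdot E)\cdot D=x\cdot D.
\end{equation}
Here $x\mapsto xg$ is the map between two levels defined by $g\in G(\Af^p)$, and $D,E$ are lattices of any of the types $\mu_i$.

If $x$ is proper, so is $x\cdot D$. Indeed, $(x,D)$ lands in a closed subspace of $\Sh_{\mu_i|\mu_j}$ defined by bounding the relative position of the two lattices. The two Cartesian squares show that this subspace is proper over both $\Sh_{\mu_j}$ and $\Sh_{\mu_i}$. So $(x,D)$ is a proper map to it, and the composite $x\cdot D$ is proper.

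\begin{remark}
In terms of abelian varieties, $x\cdot D$ is obtained from $x$ by the $p$-power quasi-isogeny which replaces the Dieudonn\'e lattice by $D$. In terms of Igusa stacks \cite{DvHKZ,vHS}, it is the point with lattice $D$ which has the same image as $x$ in the Igusa stack. The rules \eqref{rules} are immediate in either description.
\end{remark}

\subsection{\'Etale local systems}
The tower of prime-to-$p$ level structures is a $K^p$-torsor over $\Sh_{\mu_i}$. The sheaf $\cL_{i,\xi}$ is associated with it through $K^p\to G(\Q_\ell)\to\mathrm{GL}(\xi)$. If $\tilde x$ lifts $x$ to the tower, then $\tilde x\cdot D$ lifts $x\cdot D$. By the first rule in \eqref{rules}, this is an isomorphism of $K^p$-torsors. It gives
\begin{equation}\label{locsys}
(x\cdot D)^*\cL_{i,\xi}\simeq x^*\cL_{j,\xi}.
\end{equation}
Since \eqref{rules} holds at every level, these isomorphisms obey the same three rules.

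Let $c\in H_i$, and let $x:T\to\Sh_{\mu_j}$ be proper. Equip $T$ with the isocrystal $x^*\cV_j$ and the complex $\cM=x^*\cL_{j,\xi}$. Define
\[
c_x\in C(T,V_i),\qquad c_x(D):=(x\cdot D)^*c.
\]
To see that this makes sense, let $D$ be universal over a bounded $Y$. By \eqref{minuscule}, we must give a compactly supported class with coefficients in $\cM[d_i]$ on the closed subspace of $Y$ where $D$ has type $\mu_i$. On this subspace $x\cdot D$ is defined and proper, and \eqref{locsys} identifies the coefficients. The formation of $c_x$ commutes with proper pullback in $T$.

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
For $f:\widetilde{V_i}\to\widetilde{V_j}$ and $c\in H_i$, take $x$ to be the identity of $\Sh_{\mu_j}$ and define
\[
\Spc(f)c:=(I_fc_{\id})(E_j)\in H_j.
\]
We first show that for every index $l$ and every proper $x:T\to\Sh_{\mu_l}$,
\begin{equation}\label{intertwine}
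(\Spc(f)c)_x=I_f\,c_x.
\end{equation}
Both sides commute with proper pullback in $T$, so it suffices to compare their values at a lattice $E$ over $T$. By \eqref{minuscule}, we may replace $T$ by the closed subspace where $E$ has type $\mu_j$. Put $y=x\cdot E$. The isocrystals and local systems of $x$ and $y$ are identified, with $E=y^*E_j$. The last rule in \eqref{rules} gives $c_x=c_y$. Therefore
\[
(I_fc_x)(E)=(I_fc_y)(y^*E_j)=y^*\big((I_fc_{\id})(E_j)\big)=y^*(\Spc(f)c)=(\Spc(f)c)_x(E).
\]
This proves \eqref{intertwine}.

For $f':\widetilde{V_j}\to\widetilde{V_l}$, formula \eqref{intertwine} and Theorem \ref{key} now give
\[
\Spc(f')\Spc(f)c=(I_{f'}I_fc_{\id})(E_l)=(I_{f'f}c_{\id})(E_l)=\Spc(f'f)c.
\]
Also $\Spc(\id)c=c_{\id}(E_i)=c$, by the second rule in \eqref{rules}. Multiplication by $\chi\in\cJ$ commutes with every $f$, so $\Spc(f)$ is $\cJ$-linear.

The map between two levels defined by $g\in G(\Af^p)$ is finite. By the first rule in \eqref{rules}, $(g^*c)_{\id}$ is the pullback of $c_{\id}$ along this map. As $I_f$ commutes with proper pullback, $\Spc(f)$ commutes with $g^*$. It thus defines a $G(\Af^p)$-equivariant map $\varinjlim_{K^p}H_i\to\varinjlim_{K^p}H_j$. Since $\Lambda$ has characteristic zero, taking $K^p$-invariants recovers the map at level $K^p$, which is therefore $\mathcal{H}^p$-linear. This proves (1).

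For (2), the cocharacter $\mu_i$ is central and $\Sh_{\mu_i}=G_i(\Q)\backslash G(\Af)/K$. The space $H_i$ consists of the functions $c:G_i(\Q)\backslash G(\Af)\to\xi$ with $c(g\kappa)=\kappa_\ell^{-1}c(g)$ for $\kappa\in K$. A representative $g$ of a point $x$ identifies its isocrystal and lattice with $(LG,p^{-\mu_i}F)$ and $o$, and the fibre of $\cL_{i,\xi}$ with $\xi$. The usual Hecke correspondence is $[g]\cdot(h\cdot o)=[gh]$ for $h\in G(\Q_p)$. So $c_x$ is the function $h\mapsto c(gh)$. By \eqref{intertwine} and Proposition \ref{ST},
\[
(\Spc(\chi)c)(g)=(I_\chi c_x)(o)=\sum_{h\in G(\Q_p)/K_p}\Sat(\chi)(h)\,c(gh).\qedhere
\]
\end{proof}

\begin{remark}
The map $\Spc(\Theta(a))$ is induced by a cohomological correspondence. On a sufficiently large bounded part of $\Sh_{\mu_i|\mu_j}$, the kernel $a(D,E_j)$ followed by \eqref{evmap} gives a morphism $\overrightarrow{h}_!\overleftarrow{h}^*\cL_{i,\xi}[d_i]\to\cL_{j,\xi}[d_j]$. By construction, $\Spc(\Theta(a))$ is its effect on compactly supported cohomology.
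\end{remark}

\end{document}
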